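\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{question}[theorem]{\indent\sc Question}

\newcommand{\del}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[On homologous hypersurfaces with flat normal bundles]
{On homologous hypersurfaces with flat normal bundles whose \'etale coverings are never deformation equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a projective threefold containing two disjoint, homologous, connected non-singular hypersurfaces which have no deformation equivalent finite \'etale coverings. This disproves a conjecture of Totaro in the lowest possible dimension.
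\end{abstract}

\maketitle

\section{Introduction}

Let $Y_0$ and $Y_\infty$ be connected non-singular hypersurfaces of a complex projective manifold $X$.
We call them {\it homologous} if the associated line bundles $[Y_0]$ and $[Y_\infty]$ have the same first Chern class in $H^2(X,\mathbb{Z})$.
Two compact complex manifolds are {\it deformation equivalent} if they are joined by a finite chain of smooth proper holomorphic families over connected bases.
This is the case for $Y_0$ and $Y_\infty$ when they are linearly equivalent.
Starting from a question of Fulton, Totaro \cite{T} studied what remains true when they are only homologous.
Their Betti numbers may then differ, but he conjectured that {\it some finite cyclic \'etale covering of $Y_0$ is deformation equivalent to a finite cyclic \'etale covering of $Y_\infty$}.

Our main result says that the conjecture fails, even if non-cyclic coverings are allowed.

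\begin{theorem}\label{thm:main}
There exist a projective manifold $X$ of dimension $3$ with ample canonical bundle and disjoint, homologous, connected non-singular hypersurfaces $Y_0, Y_\infty\subset X$ such that the following holds for all connected finite \'etale coverings $S_0\to Y_0$ and $S_\infty\to Y_\infty$. \\
$(i)$ For $j=0,\infty$, the canonical bundle of $S_j$ is ample and $H^1(S_j,T_{S_j})=0$. \\
$(ii)$ $S_0$ is deformation equivalent neither to $S_\infty$ nor to the complex conjugate of $S_\infty$.
\end{theorem}

The dimension cannot be lowered, since homologous connected non-singular curves on a surface have the same genus.
We know of two earlier results towards the conjecture, both of them affirmative.
Totaro \cite{T} proved a weaker form, in which the deformations may pass through positive characteristic, when $\Pic^0(X)$ is isogenous to a product of elliptic curves.
Pereira \cite{P} proved that two disjoint, homologous, connected non-singular hypersurfaces of a projective manifold always have {\it diffeomorphic} finite cyclic \'etale coverings.
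Theorem \ref{thm:main} shows that his conclusion cannot be improved to deformation equivalence, and the two statements together give the following.

\begin{corollary}\label{cor:main}
There exist two diffeomorphic projective surfaces with ample canonical bundles such that all their finite \'etale coverings are infinitesimally rigid, and no finite \'etale covering of the first is biholomorphic or anti-biholomorphic to a finite \'etale covering of the second.
\end{corollary}

The first diffeomorphic surfaces which are not deformation equivalent are due to Manetti \cite{M}. Rigid examples, consisting of a surface and its complex conjugate, were given by Kharlamov and Kulikov \cite{KK}.

We draw on a dichotomy in Koike's work \cite{K1} on a hypersurface with unitary flat normal bundle whose line bundle is semipositive (see also \cite{K2}).
He expands the local weights of a metric along the hypersurface and identifies the coefficients, one after another, with sections of flat line bundles, which the maximum principle forces to be locally constant.
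The geometry then depends on whether the normal bundle is torsion.
For disjoint hypersurfaces, Totaro's conjecture is a question about the non-torsion side of this dichotomy (Remark \ref{rmk:dichotomy}).
A similar expansion appears in our proof, for meromorphic vector fields along curves with flat normal bundles over which a covering ramifies.
If these normal bundles are non-torsion, the covering is rigid, and the cohomology of its tangent bundle still records them.

To make this precise, let $\vp\colon S\to W$ be a finite surjective map of connected non-singular projective surfaces, with ramification divisor $\sum_R(e_R-1)R$.
We say that $\vp$ has {\it split ramification} if every irreducible component $R$ is non-singular, and every point of $S$ is the origin of coordinates $(z_1,z_2)$ in which the subsheaf $\vp^*\Omega^1_W\subset\Omega^1_S$ is generated by $z_1^{e_1-1}dz_1$ and $z_2^{e_2-1}dz_2$ for some integers $e_1,e_2\geq 1$.
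A {\it ball quotient} will mean a compact complex surface whose universal covering is the unit ball of $\mathbb{C}^2$.

\begin{theorem}\label{thm:formula}
Let $\vp\colon S\to W$ be a finite map with split ramification onto a ball quotient.
Assume that every component $R$ of the ramification divisor satisfies either $(R^2)<0$, or $(R^2)=0$ and $e_R=2$.
Let $\mathcal{R}$ be the set of components of the second kind.
Then, for every $U\in\Pic^0(S)$,
\[
\dim H^1(S,T_S\otimes U)=\#\{R\in\mathcal{R}\mid U|_R\cong N_{R/S}^{-2}\}.
\]
\end{theorem}

When $\vp$ is the identity and $U$ is trivial, this is the rigidity theorem of Calabi and Vesentini \cite{CV}. Our proof uses their curvature argument, together with the normal sheaf of a map as in Horikawa's theory \cite{Ho}.
We will take for $W$ one of Hirzebruch's Kummer coverings of the plane \cite{Hi}. The rigidity of such coverings, and rigidity under \'etale coverings in general, were studied by Bauer and Catanese \cite{BC}.

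The curves to which we apply Theorem \ref{thm:formula} come from an abelian surface.
Let $E$ be the elliptic curve with a group automorphism $\omega$ of order $3$, and let $F\subset E$ be the set of the three fixed points of $\omega$.
Let $V'$ be the blow-up of $E\times E$ at the points $(c,c)$, $c\in F$.
Denote by $\Delta'\subset V'$ the reduced total transform of the union of the nine curves
\begin{equation}\label{eq:nine}
\{c\}\times E,\quad E\times\{c\}\quad (c\in F),\qquad \{(\omega^k e,e)\mid e\in E\}\quad (k=0,1,2).
\end{equation}
Set $\ve_0=\ve_1\coloneqq 1$ and $\ve_\infty\coloneqq -1$.

\begin{theorem}\label{thm:curves}
There exist a non-singular curve $\Theta$ of genus $2$ embedded in its Jacobian $A$, translates $\Theta_0,\Theta_1,\Theta_\infty$ of $\Theta$, and an isogeny $\mu\colon A\to E\times E$ with the following properties.
Let $\sigma\colon V\coloneqq A\times_{E\times E}V'\to A$ be the induced blow-up, $\Delta\subset V$ the preimage of $\Delta'$, and $C_j\subset V$ the strict transform of $\Theta_j$. \\
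$(i)$ $\Delta+C_0+C_1+C_\infty$ is a reduced divisor with simple normal crossings, and $C_0\cap C_\infty=\emptyset$. \\
$(ii)$ $[C_0-C_\infty]=\sigma^*P$ for a non-torsion element $P\in\Pic^0(A)$. \\
$(iii)$ $N_{C_j/V}\cong\sigma^*P^{\ve_j}|_{C_j}$ for $j=0,1,\infty$.
\end{theorem}

The hypersurface $Y_j$ will be a covering of $V$ branched along $\Delta$, $C_1$ and $C_j$.
The signs $\ve_1$ and $\ve_j$ agree for $j=0$ and are opposite for $j=\infty$.
By Theorem \ref{thm:formula}, this difference can be read off from the complex structure of any finite \'etale covering.

Known results are recalled in \S 2.
Theorem \ref{thm:formula} is proved in \S 3, where we also extract an invariant from it.
The curves of Theorem \ref{thm:curves} are constructed in \S 4, and the threefold of Theorem \ref{thm:main} in \S 5.

\section{Preliminary}

\subsection{Unitary flat line bundles}

A line bundle is {\it unitary flat} if it has local trivializations whose transition functions are constants of modulus one.
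On a compact K\"ahler manifold, every topologically trivial line bundle has this property.
We use two standard facts.
First, a holomorphic section of a unitary flat line bundle on a connected compact manifold is locally constant by the maximum principle. So the space of sections has dimension one if the bundle is trivial, and is zero otherwise.
Second, the pull-back of a non-torsion line bundle by a finite map of connected non-singular projective curves is non-torsion, as one sees by pushing divisors forward.

\begin{remark}\label{rmk:dichotomy}
Suppose that $Y_0,Y_\infty\subset X$ are disjoint and homologous.
As $[Y_0-Y_\infty]$ is unitary flat, they have local defining functions $f_0,f_\infty$ such that $|f_0/f_\infty|$ is globally defined.
The weights $\log(|f_0|^2+|f_\infty|^2)$ then give a smooth semipositive metric on $[Y_0]$.
If $N_{Y_0/X}$ is torsion, $Y_0$ supports a fiber of a fibration over a curve by \cite[Theorem 1.1 $(i)$]{K1}, and $Y_\infty$ supports another one.
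A general fiber is deformation equivalent to a cyclic \'etale covering of each of them.
A counterexample with disjoint hypersurfaces must therefore have non-torsion normal bundles.
This remark is not used in the proofs.
\end{remark}

\subsection{Finite coverings of ball quotients}

In this subsection, $\vp\colon S\to W$ is a finite surjective map from a connected non-singular projective surface to a ball quotient.

\begin{lemma}\label{lem:vanishing}
$H^i(S,\vp^*T_W\otimes U)=0$ for $i=0,1$ and every $U\in\Pic^0(S)$.
\end{lemma}

\begin{proof}
In a unitary frame and up to a positive factor, the curvature tensor of the Bergman metric on $T_W$ is
$c_{jk\alpha\beta}=-(\delta_{jk}\delta_{\alpha\beta}+\delta_{j\beta}\delta_{k\alpha})$.
The Nakano form of the dual bundle $\Omega^1_W$ is thus
\[
-\sum c_{jk\beta\alpha}\,u_{j\alpha}\overline{u_{k\beta}}
=\sum_{j,\alpha}|u_{j\alpha}|^2+\Big|\sum_j u_{jj}\Big|^2,
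\]
which is positive definite.
Give $U$ its flat metric.
Then $\mathcal{E}\coloneqq\vp^*\Omega^1_W\otimes U^{-1}$ is Nakano semipositive on $S$, and Nakano positive on the dense open set where $\vp$ is \'etale.
Fix a K\"ahler metric on $S$.
By the Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{D}, a harmonic $\mathcal{E}$-valued $(2,q)$-form with $q\geq 1$ vanishes on that open set, and hence everywhere.
So $H^q(S,K_S\otimes\mathcal{E})=0$ for $q=1,2$, and Serre duality gives the lemma.
\end{proof}

\begin{lemma}\label{lem:isolated}
The canonical bundle $K_S$ is ample.
If $H^1(S,T_S)=0$, then every compact complex manifold deformation equivalent to $S$ is biholomorphic to $S$.
\end{lemma}

\begin{proof}
The surface $S$ is of general type because $W$ is. It contains no rational curve because $W$ contains none and $\vp$ is finite. Hence $K_S$ is ample.

Consider a smooth proper family over a connected base, one of whose fibers is $S$.
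All its fibers are minimal surfaces of general type (see \cite{BHPV}).
The set of parameters whose fiber is biholomorphic to $S$ is open, since the Kuranishi space of $S$ is a point.
As a minimal surface of general type is determined by its canonical model, this set is also a fiber of the classifying map to Gieseker's quasi-projective moduli space \cite{G}. It is therefore closed, and so is the whole base.
\end{proof}

\subsection{Hirzebruch's surfaces}\label{section:hirzebruch}

Let $(x,y)$ be the coordinates of $\mathbb{P}^1\times\mathbb{P}^1$, and let $Z$ be its blow-up at $(0,0)$, $(1,1)$ and $(\infty,\infty)$.
Let $\Delta_Z$ be the reduced total transform of the union of the diagonal and the six curves $\{x=c\}$, $\{y=c\}$ ($c=0,1,\infty$).
It is a simple normal crossing divisor made of ten $(-1)$-curves.
The same pair is obtained from the complete quadrilateral in $\mathbb{P}^2$ by blowing up its four triple points.
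For $N\geq 2$, let $H_N$ be the normalization of $Z$ in the field generated over $\mathbb{C}(x,y)$ by the $N$-th roots of $x$, $1-x$, $y$, $1-y$ and $x-y$.

\begin{theorem}[{\cite{Hi}}]\label{thm:hirzebruch}
The surface $H_N$ is non-singular, and $H_N\to Z$ is \'etale over $Z\setminus\Delta_Z$.
In local coordinates adapted to $\Delta_Z$, this map is $(u,v)\mapsto(u^N,v)$ over a non-singular point of $\Delta_Z$, and $(u,v)\mapsto(u^N,v^N)$ over a node.
The surface $H_5$ is a ball quotient.
\end{theorem}

It follows that the natural map $H_{30}\to H_5$ is locally of the form $(u,v)\mapsto(u^{e_1},v^{e_2})$ with $e_1,e_2\in\{1,6\}$.

We realize $E$ as the non-singular model of $w^3=x(1-x)$, with the origin over $x=\infty$.
The function $x\colon E\to\mathbb{P}^1$ is the quotient by $\omega$, and $F$ is the preimage of $\{0,1,\infty\}$. The points of $F$ are $3$-torsion.
Near $(c,c)$ with $c\in F$, the product map $E\times E\to\mathbb{P}^1\times\mathbb{P}^1$ is $(s,t)\mapsto(s^3,t^3)$, which reads $(s,t/s)\mapsto(s^3,(t/s)^3)$ on the blow-ups.
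Hence it lifts to a finite map $V'\to Z$, under which the preimage of $\Delta_Z$ is $\Delta'$.
This map is \'etale outside $\Delta'$. Its ramification index is $1$ along the three graphs in (\ref{eq:nine}), and $3$ along the other components of $\Delta'$, including the exceptional curves.
The function field of $H_{30}$ contains that of $E\times E$, so we obtain finite maps
\[
H_{30}\longrightarrow V'\longrightarrow Z.
\]

The curves (\ref{eq:nine}) meet each other only on $F\times F$.
Five of them pass through $(c,c)$ and two through each of the other points of $F\times F$, always with distinct tangents.
Thus $\Delta'$ has simple normal crossings, and its singular points lie over torsion points of $E\times E$.

\subsection{Torsion points}

Call two points $p,q$ of a non-singular projective curve equivalent if $[p-q]$ is torsion. The equivalence classes are the {\it torsion packets} of the curve.

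\begin{theorem}\label{thm:torsion}
$(i)$ {\rm (Raynaud \cite{R})} An irreducible subvariety of a complex abelian variety in which the torsion points are Zariski dense is a translate of an abelian subvariety.
In particular, the torsion packets of a curve of genus at least $2$ are finite. \\
$(ii)$ {\rm (Baker--Poonen \cite{BP})} A complex curve of genus at least $2$ has only finitely many torsion packets with more than two elements.
\end{theorem}

\section{Proof of Theorem \ref{thm:formula} and a consequence}

\subsection{Proof of Theorem \ref{thm:formula}}

Through $d\vp$, we regard $\vp^*T_W$ as a sheaf of meromorphic vector fields on $S$ which contains $T_S$.
In the coordinates given by the definition of split ramification, it is generated by
\begin{equation}\label{eq:generators}
z_1^{1-e_1}\frac{\del}{\del z_1}\quad\text{and}\quad z_2^{1-e_2}\frac{\del}{\del z_2}.
\end{equation}
Set $\mathcal{N}\coloneqq\vp^*T_W/T_S$.
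By Lemma \ref{lem:vanishing}, the connecting homomorphism is an isomorphism
\begin{equation}\label{eq:connecting}
H^0(S,\mathcal{N}\otimes U)\cong H^1(S,T_S\otimes U).
\end{equation}

For a component $R$ of the ramification divisor and $0\leq k\leq e_R-1$, set
\[
\mathcal{N}_{R,k}\coloneqq\big(\vp^*T_W\cap T_S(kR)\big)/T_S .
\]
Where $R=\{z_1=0\}$, this sheaf is generated by $z_1^{-k}\del/\del z_1$ and is isomorphic to $\mathcal{O}_S/(z_1^k)$.
Since the components are non-singular, two branches of the ramification divisor at a point belong to different components.
So (\ref{eq:generators}) gives
\begin{equation}\label{eq:splitting}
\mathcal{N}=\bigoplus_R\mathcal{N}_{R,e_R-1}.
\end{equation}

Let $k\geq 1$, and let $\theta$ be a vector field representing a local section of $\mathcal{N}_{R,k}$.
For a local defining function $w$ of $R$, consider the leading Laurent coefficient $(w^k\theta(w))|_R$. It depends only on the class of $\theta$ modulo $T_S$.
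If $w'=tw$ is another defining function, then
\[
(w')^k\theta(w')=t^{k+1}w^k\theta(w)+t^kw^{k+1}\theta(t),
\]
and the last term vanishes on $R$.
The leading coefficient is thus a section of $[R]^{k+1}|_R=N_{R/S}^{k+1}$.
In view of the local generator of $\mathcal{N}_{R,k}$, we obtain an exact sequence
\begin{equation}\label{eq:graded}
0\longrightarrow\mathcal{N}_{R,k-1}\longrightarrow\mathcal{N}_{R,k}\longrightarrow N_{R/S}^{k+1}\longrightarrow 0,
\end{equation}
where $\mathcal{N}_{R,0}=0$.

If $(R^2)<0$, all the bundles $N_{R/S}^{k+1}\otimes U|_R$ have negative degree. Induction on $k$ then shows that $\mathcal{N}_{R,e_R-1}\otimes U$ has no non-zero section.
If $R\in\mathcal{R}$, then $e_R=2$, and (\ref{eq:graded}) identifies $\mathcal{N}_{R,1}\otimes U$ with the unitary flat line bundle $N_{R/S}^2\otimes U|_R$.
It contributes one dimension when it is trivial, and nothing otherwise.
The formula now follows from (\ref{eq:connecting}) and (\ref{eq:splitting}).
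\qed

\subsection{Comparison of two coverings}

An isomorphism between two surfaces as in Theorem \ref{thm:formula} need not respect their maps to ball quotients.
The next proposition compares their ramification curves nevertheless.
For $R\in\mathcal{R}$, set
\[
J_R\coloneqq\{U\in\Pic^0(S)\mid U|_R\cong N_{R/S}^{-2}\}.
\]
If it is not empty, $J_R$ is a coset of the kernel $G_R$ of the restriction map $\Pic^0(S)\to\Pic^0(R)$. It is then a finite disjoint union of translates of an abelian subvariety.

\begin{proposition}\label{prop:invariant}
Let $(S,\mathcal{R})$ and $(S',\mathcal{R}')$ arise from two maps which satisfy the assumptions of Theorem \ref{thm:formula}.
Assume that $\bigcap_{R\in\mathcal{R}}J_R\neq\emptyset$, and that $J_{R'}\neq\emptyset$ for each $R'\in\mathcal{R}'$.
If $S'$ is biholomorphic or anti-biholomorphic to $S$, then there exists $U'\in\Pic^0(S')$ such that $U'|_{R'}\otimes N_{R'/S'}^2$ is torsion for all $R'\in\mathcal{R}'$.
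\end{proposition}

\begin{proof}
Pulling back line bundles, and conjugating them in the anti-holomorphic case, we get a holomorphic or anti-holomorphic group isomorphism $\iota\colon\Pic^0(S)\to\Pic^0(S')$ such that
\[
\dim H^1(S,T_S\otimes U)=\dim H^1(S',T_{S'}\otimes\iota(U)).
\]
By Theorem \ref{thm:formula}, this is an equality of sums of characteristic functions:
\[
\sum_{R\in\mathcal{R}}\mathbf{1}_{\iota(J_R)}=\sum_{R'\in\mathcal{R}'}\mathbf{1}_{J_{R'}}.
\]
The characteristic functions of distinct irreducible subvarieties are linearly independent. Indeed, a member of a finite collection which is maximal for inclusion has a point lying on no other member.
Decomposing both sides into connected components, we see that each component of each $J_{R'}$ is a component of some $\iota(J_R)$.

Take $U\in\bigcap_R J_R$, so that $J_R=U\otimes G_R$ for every $R\in\mathcal{R}$.
Each component of $G_R$ contains a torsion point, because the identity component is divisible and has finite index.
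Hence each $J_{R'}$ contains the product of $U'\coloneqq\iota(U)$ and a torsion element, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:curves}}

Let $\Theta$ be the curve $y^2=x^6+1$ of genus $2$.
Embed it in its Jacobian $A$ by means of a Weierstrass point, so that $0\in\Theta$, $-\Theta=\Theta$ and $(\Theta^2)=2$.
The maps $(x,y)\mapsto(x^2,y)$ and $(x,y)\mapsto(x^{-2},yx^{-3})$ send $\Theta$ onto the curve $y^2=x^3+1$, which is isomorphic to $E$.
They pull $dx/y$ back to the independent forms $2x\,dx/y$ and $-2\,dx/y$.
So there is an isogeny $\lambda=(\lambda_1,\lambda_2)\colon A\to E\times E$.

Let $\pi_1,\dots,\pi_5\colon A\to E$ be the surjective homomorphisms $\lambda_1$, $\lambda_2$ and $\lambda_1-\omega^k\lambda_2$ ($k=0,1,2$).
None of them is constant on $\Theta$, since $\Theta$ generates $A$.
Set
\[
\Sigma\coloneqq\{z\in A\mid \pi_i(z)\ \text{is torsion for some}\ i\}.
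\]
This set contains all torsion points. It is invariant under $z\mapsto -z$ and under translations by torsion points.
For every integer $n\geq 1$, it contains the preimages of the curves (\ref{eq:nine}) under $n\lambda$.
We will put three translates of $\Theta$ in general position with respect to the whole of $\Sigma$, and choose $n$ afterwards.

\subsection{A general position lemma}

\begin{lemma}\label{lem:general}
For any translates $T$ and $T'$ of $\Theta$, there is a proper Zariski closed subset $\Gamma(T,T')\subset A$ with the following property.
If $b\in A\setminus\Gamma(T,T')$ is a torsion point, then $T$ and $T'+b$ meet transversally at two points, neither of which belongs to $\Sigma$.
\end{lemma}

\begin{proof}
The fiber over $b$ of the map $\delta\colon T\times T'\to A$, $(z,z')\mapsto z-z'$, is identified with $T\cap(T'+b)$.
As $(T\cdot T')=2$, this map is surjective. If $b$ is a regular value, the intersection is transversal and consists of two points.

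For each $i$, the image $I_i$ of
\[
T\times T'\longrightarrow A\times E,\qquad (z,z')\longmapsto(z-z',\pi_i(z))
\]
is an irreducible surface.
Suppose that it is a translate of an abelian subvariety.
Then there are homomorphisms $f$ from $A$ and $h$ from $E$ to an elliptic curve, not both zero, such that $f(z-z')+h(\pi_i(z))$ is constant on $T\times T'$.
Varying $z'$ gives $f=0$, because $\Theta$ generates $A$. Varying $z$ then gives $h=0$, a contradiction.
By Theorem \ref{thm:torsion} $(i)$, the torsion points of $I_i$ lie in a Zariski closed subset of dimension at most one.
Let $\Gamma(T,T')$ be the union of the projections to $A$ of these five subsets and the set of critical values of $\delta$.
\end{proof}

\subsection{Choice of the translates}

Let $\Xi\subset\Theta$ be the finite set consisting of $0$ and the critical points of the maps $\pi_i|_\Theta$.
By Theorem \ref{thm:torsion}, only finitely many points of $\Theta$ lie in torsion packets with more than two elements.
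Since torsion points are Zariski dense in $A$, we can choose a torsion point $a\neq 0$ which is not a difference of two such points, and which lies outside $\Gamma(\Theta-r,\Theta-r)$ for all $r\in\Xi$.

Write $a=p-q$ with $p,q\in\Theta$.
The torsion packet of $q$ is then exactly $\{p,q\}$.
For $r\in\Xi$, the point $p-r$ lies on both $\Theta-r$ and $\Theta-r+a$, so it is not in $\Sigma$ by Lemma \ref{lem:general}.
The invariance of $\Sigma$ gives
\begin{equation}\label{eq:generic}
r-q\notin\Sigma\qquad\text{for all}\ r\in\Xi .
\end{equation}
Taking $r=0$, we see that $q$ is not torsion.

Set
\[
\Theta_0\coloneqq\Theta-q,\qquad \Theta_\infty\coloneqq a-\Theta_0=\Theta+p,\qquad P\coloneqq[\Theta_0]\otimes[\Theta_\infty]^{-1}.
\]
The two curves differ by the translation by $p+q=2q+a$, which is not torsion.
As $\Theta$ is a principal polarization, $P$ is a non-torsion element of $\Pic^0(A)$. In particular $\Theta_0\neq\Theta_\infty$.
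Choose a torsion point $b$ outside $\Gamma(\Theta_0,\Theta_0)\cup\Gamma(\Theta_\infty,\Theta_0)$, and set $\Theta_1\coloneqq\Theta_0+b$.

\begin{lemma}\label{lem:position}
$(i)$ The torsion points on each of $\Theta_0$ and $\Theta_\infty$ are exactly $0$ and $a$. Those on $\Theta_1$ are exactly $b$ and $a+b$. \\
$(ii)$ No critical point of any $\pi_i|_{\Theta_j}$ belongs to $\Sigma$. \\
$(iii)$ $\Theta_0$ and $\Theta_\infty$ meet only at $0$ and $a$, and they do so transversally. \\
$(iv)$ $\Theta_1$ meets $\Theta_0$ and $\Theta_\infty$ transversally, at points outside $\Sigma$.
\end{lemma}

\begin{proof}
For $\Theta_0$, assertion $(i)$ restates that the packet of $q$ is $\{p,q\}$, and $(ii)$ follows from (\ref{eq:generic}).
The maps $z\mapsto a-z$ and $z\mapsto z+b$ carry both assertions over to $\Theta_\infty$ and $\Theta_1$.
Assertion $(iii)$ holds because the two curves are distinct, pass through $0$ and $a$, and have intersection number $2$.
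Assertion $(iv)$ is Lemma \ref{lem:general}.
\end{proof}

\subsection{End of the proof}

Take $n\geq 1$ with $na=nb=0$, and set $\mu\coloneqq n\lambda$.
Then $\sigma\colon V\to A$ is the blow-up at a finite set of torsion points which contains $0$, $a$, $b$ and $a+b$.
As $V\to V'$ is \'etale, $\Delta$ has simple normal crossings and its singular points lie over torsion points.
The set $\sigma(\Delta)$ is a union of components of fibers of the maps $\pi_i$, and is contained in $\Sigma$.

Consider first a non-torsion point of $A$.
There $\sigma$ is an isomorphism, and at most one component of $\Delta$ is present.
By Lemma \ref{lem:position} $(ii)$, each $\Theta_j$ is transversal to this component.
By $(iii)$ and $(iv)$, at most two of the curves $\Theta_j$ pass through the point. If two do, they are transversal and the point is not on $\sigma(\Delta)$.

The only torsion points on the curves $\Theta_j$ are $0$, $a$, $b$ and $a+b$, and all of them are blown up.
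By Lemma \ref{lem:position}, the curves $\Theta_j$ and the components of $\sigma(\Delta)$ through such a point have pairwise distinct tangents.
Their strict transforms therefore meet the exceptional curve transversally at distinct points.
This proves assertion $(i)$ of the theorem.

Both $C_0$ and $C_\infty$ are obtained from the total transforms by removing the exceptional curves over $0$ and $a$. So $[C_0-C_\infty]=\sigma^*P$, which is $(ii)$.
Restricting this equality to the disjoint curves $C_0$ and $C_\infty$ gives $(iii)$ for $j=0,\infty$.
Finally, the translation by $b\in\ker\mu$ lifts to an automorphism of $V$ which maps $C_0$ to $C_1$.
Since elements of $\Pic^0(A)$ are translation invariant, $(iii)$ holds for $j=1$ too.
\qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We keep the notation of Theorem \ref{thm:curves}.

\subsection{Construction of the threefold}\label{section:construction}

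Let $M$ be a connected component of the fiber product of $H_{30}\to V'\to E\times E$ and the isogeny $2\mu\colon A\to E\times E$.
It is a finite \'etale covering of $H_{30}$.
Let $\alpha\colon M\to A$ be the second projection.
The maps $2\alpha$ and $M\to V'$ define a finite surjective map
\[
g\colon M\longrightarrow V\qquad\text{with}\quad\sigma\circ g=2\alpha ,
\]
which is \'etale over $V\setminus\Delta$.

A non-singular point of $\Delta$ lies over a non-singular point of $\Delta_Z$.
By \S\ref{section:hirzebruch}, at any point of $M$ above it there are coordinates $(u,v)$ such that
\begin{equation}\label{eq:coordinates}
(u^{30},v),\qquad (u^6,v),\qquad (u^k,v)
\end{equation}
are coordinates of $Z$, $H_5$ and $V$, respectively.
Here $k\in\{10,30\}$, and $k=10$ along the exceptional curves of $\sigma$.
By Theorem \ref{thm:curves} $(i)$, $C_j$ meets $\Delta$ only at non-singular points of $\Delta$, and is transversal to it there. Above such a point, $B_j\coloneqq g^*C_j$ thus has an equation
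\begin{equation}\label{eq:graph}
v=f(u^k)
\end{equation}
with $f$ holomorphic.
So the divisors $B_j$ are reduced and non-singular, and together with $g^{-1}(\Delta)$ they have normal crossings.

Each $[B_j]$ has a square root.
Indeed, $C_j$ is $\sigma^*\Theta_j$ minus a sum of exceptional curves, and the pull-back by $g$ of an exceptional curve is $10$ times a divisor.
Moreover, $g^*\sigma^*[\Theta_j]=(2\alpha)^*[\Theta_j]$ differs from $\alpha^*[\Theta_j]^4$ by an element of the divisible group $\Pic^0(M)$.

Let $\widehat{M}\to M$ be a double covering branched along $B_1$.
It is a connected non-singular surface, on which $B_0$ and $B_\infty$ pull back to disjoint non-singular divisors $\widehat{B}_0$ and $\widehat{B}_\infty$.
Let $s_j$ be the canonical section of $[\widehat{B}_j]$, and let $L$ be a square root of $[\widehat{B}_0]$.
By Theorem \ref{thm:curves} $(ii)$, there is $Q\in\Pic^0(\widehat{M})$ with $Q^6=[\widehat{B}_0-\widehat{B}_\infty]$.

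Let $\Pi\to\widehat{M}$ be the bundle of lines in $\mathcal{O}\oplus Q$; we omit pull-backs to $\Pi$ from the notation.
The homogeneous fiber coordinates are sections $t_0$ of $\mathcal{O}(1)$ and $t_1$ of $\mathcal{O}(1)\otimes Q$.
Consider
\[
s\coloneqq s_0t_0^6+s_\infty t_1^6\in H^0\big(\Pi,(\mathcal{O}(3)\otimes L)^2\big).
\]
Its zero divisor is non-singular.
To see this, write $s=s_0+s_\infty t^6$ where $t_0\neq0$.
At a zero with $t\neq 0$ we have $s_\infty\neq 0$, since $s_0$ and $s_\infty$ have no common zero, and thus $\del s/\del t\neq 0$.
At a zero with $t=0$ we have $ds=ds_0\neq 0$.
The chart $t_1\neq 0$ is symmetric.

Let $X\to\Pi$ be the double covering defined by $s$. Let $Y_0$ and $Y_\infty$ be the pull-backs of the disjoint sections $\{t_1=0\}$ and $\{t_0=0\}$, respectively.
Then $X$ is a projective manifold of dimension $3$, and $Y_j$ is a double covering of $\widehat{M}$ branched along $\widehat{B}_j$.
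Hence $Y_j$ is connected and non-singular.
The bundle $[Y_0-Y_\infty]$ is the pull-back of $Q$, so $Y_0$ and $Y_\infty$ are homologous.

The canonical bundle $K_X$ is the pull-back of $K_{\widehat{M}}\otimes L\otimes Q^{-1}\otimes\mathcal{O}(1)$.
Here $K_{\widehat{M}}$ is ample by Lemma \ref{lem:isolated}, as $\widehat{M}$ is finite over $H_5$.
The bundles $L^2$ and $\mathcal{O}(1)$ are nef, since each is numerically equivalent to two effective divisors with disjoint supports.
As $\mathcal{O}(1)$ is also relatively ample, the product is ample on $\Pi$. So $K_X$ is ample.

\subsection{Proof of Theorem \ref{thm:main} $(i)$}

Let $j\in\{0,\infty\}$, and let $S=S_j\to Y_j$ be a connected finite \'etale covering.
Composing with $Y_j\to M$, we obtain finite surjective maps
\[
\vp\colon S\longrightarrow H_5\qquad\text{and}\qquad\gamma\colon S\longrightarrow V.
\]
Locally, $S\to M$ is obtained by extracting square roots of equations of $B_1$ and $B_j$.
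For $i\in\{1,j\}$, the divisor $\gamma^*C_i$ is therefore twice a non-singular curve. Let $\mathcal{R}_i$ be the set of components of this curve.

\begin{lemma}\label{lem:split}
The map $\vp$ satisfies the assumptions of Theorem \ref{thm:formula}, with $\mathcal{R}=\mathcal{R}_1\cup\mathcal{R}_j$.
Moreover,
\begin{equation}\label{eq:normal}
N_{R/S}^2\cong\gamma^*\sigma^*P^{\ve_i}|_R\qquad\text{for}\ R\in\mathcal{R}_i .
\end{equation}
\end{lemma}

\begin{proof}
We check the local condition at a point of $S$ according to its image in $M$.
Outside $B_1\cup B_j$, the map $S\to H_{30}$ is \'etale, and the condition follows from the local form of $H_{30}\to H_5$.
Outside $g^{-1}(\Delta)$, the map $M\to H_5$ is \'etale, and $S\to M$ has the form $(z_1,z_2)\mapsto(z_1^{e_1},z_2^{e_2})$ with $e_1,e_2\in\{1,2\}$.

Through any remaining point of $M$ there passes exactly one of $B_1$ and $B_j$.
By (\ref{eq:coordinates}) and (\ref{eq:graph}), $S$ has coordinates $(u,z)$ with $z^2=v-f(u^k)$, in which
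\[
\vp(u,z)=\big(u^6,\ z^2+f(u^k)\big).
\]
So $\vp^*\Omega^1_{H_5}$ is generated by $u^5du$ and $2z\,dz+ku^{k-1}f'(u^k)\,du$.
Since $k\geq 6$, it is also generated by $u^5du$ and $z\,dz$, as required.

These local forms show that the ramification divisor consists of the curves over $\Delta_Z$, with $e_R=6$, and the members of $\mathcal{R}_1\cup\mathcal{R}_j$, with $e_R=2$.
They also show that the pull-back to $S$ of a component $\Lambda$ of $\Delta_Z$ is $30$ times a non-singular curve.
For a component $R$ of that curve, the projection formula gives
\[
30\,(R^2)=\deg(R\to\Lambda)\cdot(\Lambda^2)<0 .
\]
For $R\in\mathcal{R}_i$, we have $N_{R/S}^2=\gamma^*[C_i]|_R$.
Theorem \ref{thm:curves} $(iii)$ now gives (\ref{eq:normal}), and in particular $(R^2)=0$.
\end{proof}

The restriction map $\Pic^0(A)\to\Pic^0(\Theta_i)$ is an isomorphism, and $R\to\Theta_i$ is finite for $R\in\mathcal{R}_i$.
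So the bundles (\ref{eq:normal}) are non-torsion.
Theorem \ref{thm:formula} with $U=\mathcal{O}_S$ yields $H^1(S,T_S)=0$, and $K_S$ is ample by Lemma \ref{lem:isolated}.
\qed

\subsection{Proof of Theorem \ref{thm:main} $(ii)$}

Suppose that the assertion fails.
By $(i)$ and Lemma \ref{lem:isolated}, $S_\infty$ is then biholomorphic or anti-biholomorphic to $S_0$.
On either surface, (\ref{eq:normal}) shows that $J_R$ contains $\gamma^*\sigma^*P^{-\ve_i}$ for $R\in\mathcal{R}_i$.
Thus no $J_R$ is empty. On $S_0$ these sets have a common point, because $\ve_0=\ve_1$.

From now on we work on $S\coloneqq S_\infty$.
Proposition \ref{prop:invariant} and (\ref{eq:normal}) provide $U\in\Pic^0(S)$ and an integer $m\geq 1$ such that
\begin{equation}\label{eq:both}
U^m|_R\cong\gamma^*\sigma^*P^{-m\ve_i}|_R\qquad\text{for all}\ i\in\{1,\infty\}\ \text{and}\ R\in\mathcal{R}_i .
\end{equation}
Write $U=[D]$, where no component of the divisor $D$ lies over $C_1\cup C_\infty$.
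The divisor $\gamma_*D$ is algebraically equivalent to zero, so $[\gamma_*D]=\sigma^*U_0$ for some $U_0\in\Pic^0(A)$.
Let $d$ be the degree of $\gamma$.
Since $\gamma^*C_i=2\sum_{R\in\mathcal{R}_i}R$, the projection formula gives
\[
(\gamma_*D)|_{C_i}=2\sum_{R\in\mathcal{R}_i}\gamma_*(D|_R)
\qquad\text{and}\qquad
d=2\sum_{R\in\mathcal{R}_i}\deg(R\to C_i).
\]
Multiplying the first equality by $m$ and using (\ref{eq:both}), we obtain
\[
\sigma^*U_0^m|_{C_i}\cong\sigma^*P^{-md\ve_i}|_{C_i}.
\]
As $\Pic^0(A)\to\Pic^0(C_i)$ is injective, $U_0^m\cong P^{-md\ve_i}$ for both $i=1$ and $i=\infty$.
Since $\ve_1=1$ and $\ve_\infty=-1$, the bundle $P^{2md}$ is trivial.
This contradicts Theorem \ref{thm:curves} $(ii)$.
\qed

\subsection{Proof of Corollary \ref{cor:main}}

By Pereira's theorem quoted in \S 1, the hypersurfaces $Y_0$ and $Y_\infty$ have diffeomorphic finite \'etale coverings.
Take a connected component of one of them and the corresponding component of the other.
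Their finite \'etale coverings are also \'etale coverings of $Y_0$ and $Y_\infty$, so Theorem \ref{thm:main} gives all the assertions.
\qed

\begin{remark}
Theorem \ref{thm:main} says nothing against the weaker form of the conjecture considered in \cite{T}, where reduction to positive characteristic is allowed.
Our proof depends on $P$ having infinite order, whereas every point of an abelian variety over a finite field is torsion.
\end{remark}

The surfaces $Y_j$ map onto a ball quotient, so their fundamental groups are large. We do not know whether this is necessary.

\begin{question}
Does Totaro's conjecture hold when $Y_0$ and $Y_\infty$ have abelian fundamental groups?
\end{question}

\end{document}
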